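\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Does the quasihyperbolic metric determine a manifold?]{Does the quasihyperbolic metric determine a Riemannian manifold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide whether a bounded incomplete Riemannian manifold is determined, up to scale, by its quasihyperbolic metric. The answer is yes in dimension two and no in every higher dimension. Every quasihyperbolic isometry from a smooth surface of finite inradius onto another smooth surface is a homothety, with no assumption on curvature, topology or boundary. For $n\geq3$, the closed $n$-ball carries a continuum of pairwise non-homothetic smooth metrics with one and the same quasihyperbolic metric. For relatively compact domains, rigidity can fail only if there is a curve of points with at least three shortest paths to the boundary. We also classify the quasihyperbolic isometries between Einstein manifolds and between real-analytic surfaces with nonempty medial axis. In particular, in all dimensions the quasihyperbolic isometries between spherical domains, or between domains in hyperbolic space, are restrictions of ambient isometries.
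\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background and main results}
In this paper a \emph{manifold} $X=(X,g)$ is a connected, incomplete, $C^\infty$ Riemannian manifold without boundary, of dimension $n\geq2$. Let $d$ be its length metric, and let $\partial X$ be the complement of $X$ in its metric completion. Put
\[
\delta_X(x)=d(x,\partial X),\qquad R_X=\sup_{x\in X}\delta_X(x).
\]
We call $R_X$ the \emph{inradius}. The basic example is a proper subdomain of a complete Riemannian manifold, for which $\delta_X$ is the ambient distance to the complement. The \emph{quasihyperbolic metric} $k_X$ is the length metric of $\delta_X^{-2}g$. Its closed balls are compact \cite[Proposition~2.8]{BHK01}.

Gehring and Palka \cite{GP76} defined this metric for Euclidean domains. Bonk, Heinonen and Koskela \cite{BHK01} developed it on spherical domains and on general incomplete spaces. They showed that $X\mapsto(X,k_X)$ induces a bijection from quasisimilarity classes of bounded locally compact uniform spaces to quasiisometry classes of proper, geodesic, roughly starlike Gromov hyperbolic spaces. We ask whether this construction is injective when no distortion is allowed.

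\subsubsection*{The determination problem}
A \emph{quasihyperbolic isometry} $f:X\to X'$ is a distance-preserving bijection $(X,k_X)\to(X',k_{X'})$. A \emph{homothety} is a diffeomorphism with $f^*g'=c^2g$ for a constant $c>0$. Homotheties are quasihyperbolic isometries. Is the converse true, at least when $X$ is bounded? Does $(X,k_X)$ determine $X$ up to homothety?

Two examples show what can go wrong. They are verified in Sections~\ref{sec:class} and~\ref{sec:non}.

\begin{example}\label{ex:inv}
Suppose that $X$ has a smooth flow $(\Phi_t)_{t\in\R}$ with $\Phi_t^*g=e^{2t}g$. Its generator $q$ has no zeros, because $\delta_X\circ\Phi_t=e^t\delta_X$. If a smooth function $v$ satisfies $dv=-2\langle q,\cdot\rangle/|q|^2$, we call
\[
J(x)=\Phi_{v(x)}(x)
\]
an \emph{inversion} of $X$. It is a quasihyperbolic self-isometry and is not a homothety. On a cone $dr^2+r^2g_Y$, $0<r<\infty$, the radial flow gives $J(r,y)=(c/r,y)$.
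\end{example}

\begin{example}\label{ex:prism}
Let $e_1,e_2,e_3\in\R^2$ be unit vectors with sum zero. Let $T$ be the triangle $\{x:x\cdot e_j<1\text{ for all }j\}$, and set
\[
C(x)=\frac13\sum_{j=1}^3(1-x\cdot e_j)^2(4e_j\otimes e_j-I).
\]
On $T\times(\R/2\pi\mathbb Z)$, with coordinates $(x,y)$, consider the metric whose dual norm is
\[
|\xi|^2=e^{-2\varepsilon\cos y}
\bigl(|\xi_x|^2-\varepsilon^2\sin^2y\;C(x)\xi_x\cdot\xi_x+\xi_y^2\bigr).
\]
For small $\varepsilon>0$ this is a bounded real-analytic $3$-manifold. The map $(x,y)\mapsto(x,y+\pi)$ is a quasihyperbolic isometry and is not a homothety.
\end{example}

In Example~\ref{ex:inv} the function $\delta_X$ grows linearly along the flow lines. Our first theorem says that on surfaces linear growth is the only obstruction.

\begin{theorem}\label{thm:surface}
Let $X$ be a manifold of dimension two with $R_X<\infty$. More generally, suppose only that for some $x_0\in X$,
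\begin{equation}\label{eq:sublinear}
\delta_X(x)=o\bigl(d(x_0,x)\bigr)\quad\text{as }d(x_0,x)\to\infty.
\end{equation}
Then every quasihyperbolic isometry from $X$ onto any manifold is a homothety.
\end{theorem}

Euclidean sectors of small angle show that \eqref{eq:sublinear} cannot be weakened to a linear bound with a small constant. In higher dimensions even the homothety class of $X$ is not determined.

\begin{theorem}\label{thm:non}
For every $n\geq3$ there is a bounded convex domain $\Omega\subset\R^n$ with smooth boundary and the following property. Every $C^\infty$ neighbourhood of the Euclidean metric on $\overline\Omega$ contains a continuum of metrics $g_\sigma$ such that the manifolds $(\Omega,g_\sigma)$ are pairwise non-homothetic and all have the same quasihyperbolic metric.
\end{theorem}

The next theorem locates the source of this failure. A \emph{boundary segment} is a unit-speed geodesic $\gamma$ in $X$, defined on $(0,r]$ or on $(0,\infty)$, with $\delta_X(\gamma(t))=t$ for all $t$.

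\begin{theorem}\label{thm:triple}
Let $n\geq2$, and suppose that $\{\delta_X\geq r\}$ is compact for every $r>0$. If some quasihyperbolic isometry from $X$ onto a manifold is not a homothety, then $X$ contains a smooth arc each point of which is the endpoint of at least three boundary segments.
\end{theorem}

Finally, for two classes of manifolds we describe all the isometries without a growth assumption. An Einstein manifold is one with $\Ric=(n-1)Kg$ for a constant $K$. For $n=2$ this means constant curvature.

\begin{theorem}\label{thm:class}
Let $f:X\to X'$ be a quasihyperbolic isometry. Assume one of the following.
\begin{enumerate}
\item $X$ and $X'$ are Einstein manifolds.
\item $X$ and $X'$ are real-analytic Riemannian surfaces, and $\delta_X$ is not everywhere differentiable.
\end{enumerate}
Then either $f$ is a homothety, or $f=S\circ J$ for a homothety $S$ and an inversion $J$ of $X$. In case {\rm(1)} the second alternative occurs only if both manifolds are Ricci-flat; if moreover $n\geq3$, then $X$ is a cone and $J(r,y)=(c/r,y)$.
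\end{theorem}

\subsection{Known results}
The earlier results known to us assume that both $X$ and $X'$ are Euclidean domains. In that setting Martin and Osgood \cite[Theorem~2.6]{MO86} proved that quasihyperbolic isometries are conformal. H\"ast\"o \cite{H07} proved that they are similarities on planar $C^3$ domains other than half-planes. Richard \cite[Section~7.1]{R19} showed that for $n\geq3$ the only non-similarities come from inversions of cones.

Pandey \cite{Pan26} recently settled the planar case. There the non-similarities are, up to reflection, reciprocal maps on sectors and punctured planes, and complex powers on logarithmic spiral sectors. Up to similarities, these are the inversions of Example~\ref{ex:inv} for $q(z)=(1+i\sigma)z$. He deduced that an isometry between Euclidean domains of finite inradius is a similarity. His proof uses that $\log|f'|$ is harmonic, and Richard's uses Liouville's theorem. Neither fact is available for general metrics.

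We know of no previous rigidity theorem or counterexample in which one of the two manifolds is curved, even for spherical domains. Theorem~\ref{thm:surface} is new also for $X\subset\R^2$, since the target is arbitrary.

\subsection{Consequences of the main results}
A homothety multiplies the inradius by its ratio. Theorem~\ref{thm:surface} therefore gives the following.

\begin{corollary}
A surface of finite inradius, for instance a proper subdomain of a closed Riemannian surface, is determined up to homothety by the metric space $(X,k_X)$. The isometry groups of $(X,k_X)$ and $(X,g)$ coincide.
\end{corollary}

Theorem~\ref{thm:class} settles the two remaining model geometries.

\begin{corollary}\label{cor:model}
Let $n\geq2$, and let $M$ be the sphere $\mathbb S^n$ or the hyperbolic space $\mathbb H^n$. Every quasihyperbolic isometry between proper subdomains of $M$ is the restriction of an isometry of $M$. Proper subdomains of two different spaces among $\R^n$, $\mathbb S^n$, $\mathbb H^n$ are never quasihyperbolically isometric.
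\end{corollary}

\subsection{Idea of the proof and organisation of the paper}
An isometry satisfies $f^*g'=e^{2u}g$ and $\delta_{X'}\circ f=e^u\delta_X$ with $u$ smooth. The two eikonal equations then force $\delta_X$ to grow like $e^t$ along the flow of $q=-2\nabla u/|\nabla u|^2$. In the Euclidean plane this identity, the field $q$, and the device of differentiating the identity along boundary segments are due to Pandey \cite{Pan26}. The same equation relates two geodesic defining functions in the work of Graham and Witten \cite[Lemma~2.2]{GW99}. Section~\ref{sec:id} proves it on manifolds and shows that $\nabla u$ cannot die out along a boundary segment.

Section~\ref{sec:bal} contains the main step. Suppose that two boundary segments meet at a point and are mirror images in the direction of $q$. A parity argument for a Jacobi bracket shows that $|q|$ also grows like $e^t$. The flow line then exists for all time, and $\delta_X$ grows linearly along it. On a surface any two segments meeting where $\nabla u\ne0$ are mirror images, which gives Theorem~\ref{thm:surface}. A maximum argument on a level set of $u$ gives Theorem~\ref{thm:triple}.

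Section~\ref{sec:class} proves Theorem~\ref{thm:class}. In Section~\ref{sec:non} we prove Theorem~\ref{thm:non}, using a cross-section in which no two boundary segments meet head-on.

\section{The differential identity}\label{sec:id}

Write $\delta=\delta_X$ and $\delta'=\delta_{X'}$. Let $N(x)\subset T_xX$ be the set of velocities at $x$ of the boundary segments ending at $x$. The \emph{medial axis} is
\[
\Sigma=\{x\in X:N(x)\text{ has at least two elements}\}.
\]
The following facts are standard for domains in complete manifolds; see \cite[Section~3]{MM03}. We recall why they hold here.

\begin{lemma}\label{lem:dist}
\leavevmode
\begin{enumerate}
\item Each $N(x)$ is nonempty, and $\bigcup_xN(x)$ is closed in $TX$.
\item For $\nu\in N(x)$ there is a smooth function $\psi\geq\delta$ near $x$ with $\psi(x)=\delta(x)$ and $\nabla\psi(x)=\nu$. For $x$ in a compact set, the size of the neighbourhood and a bound for $\Hess\psi$ can be chosen uniformly.
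\item The one-sided derivative of $\delta$ at $x$ in the direction $\eta$ is $\min_{\nu\in N(x)}\langle\nu,\eta\rangle$. Hence $\delta$ is differentiable exactly off $\Sigma$. Interior points of boundary segments are not in $\Sigma$, and $N(x)$ is the set of limits of $\nabla\delta(x_j)$ with $x_j\to x$, $x_j\notin\Sigma$.
\item A boundary segment whose endpoint is not in $\overline\Sigma$ extends to a longer boundary segment.
\end{enumerate}
\end{lemma}

\begin{proof}
Closed balls about $x$ of radius less than $\delta(x)$ are compact, by the Hopf--Rinow argument. Since $\delta$ is $1$-Lipschitz, a unit-speed curve along which $\delta$ increases at unit rate is minimizing, and so is a smooth geodesic.

For small $\varepsilon$ the minimum of $\delta$ on the sphere of radius $\varepsilon$ about $x$ is $\delta(x)-\varepsilon$. Thus $\delta$ decreases at unit rate along some geodesic leaving $x$, and this can be continued up to time $\delta(x)$. Together with continuous dependence of geodesics, this proves (1). For (2), take $\psi=\delta(x)-\varepsilon+d(\cdot,\exp_x(-\varepsilon\nu))$.

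In (3), the upper bound for the derivative follows from (2) at $x$. The lower bound follows from (2) at $\exp_x(s\eta)$ and from (1). A second segment arriving at an interior point of a segment would produce a broken minimizing curve. The description of $N(x)$ follows from this and (1).

In (4), $\nabla\delta$ is continuous near the endpoint by (1). Peano's theorem gives an integral curve, which extends the segment.
\end{proof}

We use the following regularity theorem: a locally bi-Lipschitz homeomorphism between smooth Riemannian manifolds whose differential is conformal almost everywhere is a smooth conformal diffeomorphism \cite{LF76,LS14}. For surfaces this is Weyl's lemma in isothermal coordinates.

\begin{lemma}\label{lem:conf}
A map $f:X\to X'$ is a quasihyperbolic isometry if and only if it is a diffeomorphism and, for some $u\in C^\infty(X)$,
\begin{equation}\label{eq:conf}
f^*g'=e^{2u}g,\qquad \delta'\circ f=e^u\delta.
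\end{equation}
\end{lemma}

\begin{proof}
We have $k_X(x,y)/d(x,y)\to1/\delta(x)$ as $y\to x$, locally uniformly in $x$. An isometry $f$ is therefore locally bi-Lipschitz, and the dimensions agree. Wherever $f$ is differentiable, $df$ multiplies all lengths by $\delta'(f(x))/\delta(x)$. The regularity theorem gives \eqref{eq:conf}. Conversely, \eqref{eq:conf} implies $f^*(\delta'^{-2}g')=\delta^{-2}g$.
\end{proof}

From now until the end of Section~\ref{sec:class}, $f$ is a quasihyperbolic isometry and $u$ is as in \eqref{eq:conf}. Put
\[
G=\{\nabla u\neq0\},\qquad q=-\frac{2\nabla u}{|\nabla u|^2}\quad\text{on }G,
\]
and let $\Phi_t$ be the local flow of $q$. Note that $f$ is a homothety exactly when $G$ is empty.

\begin{lemma}\label{lem:id}
For every $x\in X$ and every $\nu\in N(x)$,
\begin{equation}\label{eq:id}
\langle\nu,\nabla u\rangle=-\frac\delta2|\nabla u|^2.
\end{equation}
The function $\delta e^{u/2}$ is constant on integral curves of $\nabla u$. On $G$ we have
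\begin{equation}\label{eq:flow}
\langle\nu,q\rangle=\delta,\qquad u\circ\Phi_t=u-2t,\qquad\delta\circ\Phi_t=e^t\delta.
\end{equation}
\end{lemma}

\begin{proof}
If $x\notin\Sigma$, then $\delta'$ is differentiable at $f(x)$ by \eqref{eq:conf}, and its gradient has length one. This says that $|\nabla\delta+\delta\nabla u|=1$ at $x$. Since $|\nabla\delta|=1$, we get \eqref{eq:id} at $x$, and passing to limits gives it everywhere. By Lemma~\ref{lem:dist}(3), the locally Lipschitz function $\delta e^{u/2}$ then has right derivative zero at every point of an integral curve of $\nabla u$. So it is constant there, and \eqref{eq:flow} follows.
\end{proof}

\begin{lemma}\label{lem:forward}
If a boundary segment $\gamma$ satisfies $\gamma(t_0)\in G$, then $\gamma(t)\in G$ for all $t\geq t_0$ in its domain. If $G\cap\Sigma=\varnothing$, then every point of $G$ lies on a boundary segment defined on $(0,\infty)$.
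\end{lemma}

\begin{proof}
Let $t$ range over a compact interval $[t_0,r]$ in the domain. Put $x=\gamma(t)$, $\nu=\gamma'(t)$ and $\eta=\nabla u(x)$, and take $\psi$ from Lemma~\ref{lem:dist}(2). Let $\sigma$ be the integral curve of $\nabla u$ with $\sigma(0)=x$. By Lemma~\ref{lem:id}, $\delta\circ\sigma$ is a constant multiple of $e^{-u\circ\sigma/2}$. It is thus smooth, and it touches $\psi\circ\sigma$ from below at $0$. Comparing second derivatives gives
\[
\Hess\psi(\eta,\eta)+\Hess u(\nu,\eta)\geq
\delta(x)\Bigl(\tfrac14|\eta|^4-\Hess u(\eta,\eta)\Bigr).
\]
Consequently, with a constant $c$ independent of $t$,
\[
\frac{d}{dt}|\nabla u(\gamma(t))|^2=2\Hess u(\nu,\eta)\geq-c\,|\nabla u(\gamma(t))|^2.
\]
Gronwall's inequality proves the first assertion.

For the second, extend a segment ending in $G$ as far as possible. If it stopped at a finite time $r$, it would converge to a point at distance $r$ from $\partial X$, hence to a point of $X$. By the first assertion this point lies in the open set $G$, so it is not in $\overline\Sigma$. This contradicts Lemma~\ref{lem:dist}(4).
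\end{proof}

\section{Balanced points and rigidity}\label{sec:bal}

Near a point of $G$ choose coordinates $(z,\tau)\in B\times I$, where $B\subset\R^{n-1}$ is a ball and $I$ is an interval, such that $\tau=-u/2$ and $q=\partial_\tau$. We call them \emph{adapted}. Since $q$ is normal to the level sets of $u$, \eqref{eq:flow} gives
\begin{equation}\label{eq:coord}
g=e^{2\tau}\bigl(a_{ij}(z,\tau)\,dz^idz^j+\lambda(z,\tau)^{-1}d\tau^2\bigr),
\qquad\delta=e^\tau w(z).
\end{equation}
Here $w>0$ is locally Lipschitz, and $|q|^2=e^{2\tau}/\lambda$.

Let $P(z)\subset\R^{n-1}$ be the set of limits of differentials of $w$ at differentiability points tending to $z$. By Lemma~\ref{lem:dist}(3), the covectors dual to the elements of $N(z,\tau)$ are exactly
\[
e^\tau\bigl(p\cdot dz+w(z)\,d\tau\bigr),\qquad p\in P(z).
\]
These covectors have length one. Thus, with $H^\tau(z,\omega,p)=a^{ij}(z,\tau)p_ip_j+\lambda(z,\tau)\omega^2$,
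\begin{equation}\label{eq:H}
H^\tau(z,w(z),p)=1\qquad(z\in B,\ p\in P(z),\ \tau\in I).
\end{equation}
The point of \eqref{eq:H} is that one function $w$ solves a whole family of Hamilton--Jacobi equations.

\begin{definition}
A point $x\in G$ is \emph{balanced} if there are $\nu_1,\nu_2\in N(x)$, possibly equal, whose sum is a multiple of $q(x)$. In adapted coordinates this means that $P(z)$ contains both $p$ and $-p$ for some $p\in\R^{n-1}$.
\end{definition}

\begin{lemma}\label{lem:bal}
If $x\in G$ is balanced, then $\Phi_t(x)$ is defined for all $t\in\R$, and $|q(\Phi_t(x))|=e^t|q(x)|$. In particular, $\delta$ is unbounded and \eqref{eq:sublinear} fails.
\end{lemma}

\begin{proof}
Since $P(z)$ does not depend on $\tau$, every point on the trajectory of $x$ is balanced. Take adapted coordinates near such a point $(z_0,\tau_0)$. We claim that $\lambda(z_0,\cdot)$ is constant. Fix $\tau_1\in I$ and put $H=H^{\tau_0}$ and $F=H^{\tau_1}$.

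Given $p\in P(z_0)$, let $\gamma$ be the corresponding boundary segment ending at $(z_0,\tau_0)$. Near its endpoint write $\gamma(t)=(z(t),\tau(t))$, and write the covector dual to $\gamma'(t)$ as
\[
\xi(t)=e^{\tau(t)}\bigl(p(t)\cdot dz+\omega(t)\,d\tau\bigr).
\]
Then $p(t)\in P(z(t))$ and $\omega(t)=w(z(t))=te^{-\tau(t)}$. All these functions are smooth up to the endpoint. There, Hamilton's equations for $\frac12|\xi|^2$ read
\[
\dot z=\tfrac12e^{-\tau}H_p,\qquad
\dot\tau=\tfrac12e^{-\tau}H_\omega,\qquad
\frac d{dt}(e^\tau p)=-\tfrac12H_z.
\]
Also $\dot\omega=e^{-\tau}(1-\lambda\omega^2)$. Using \eqref{eq:H}, we obtain
\[
2e^\tau\,(\dot z,\ \dot\omega,\ \dot p)=(H_p,\ \ p\cdot H_p,\ \ -H_z-H_\omega p).
\]
By \eqref{eq:H} again, $F(z(t),\omega(t),p(t))\equiv1$. Differentiating at the endpoint shows that the Jacobi bracket of $F$ and $H$ vanishes at $(z_0,w(z_0),p)$:
\begin{equation}\label{eq:bracket}
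\bigl(F_z\cdot H_p-F_p\cdot H_z\bigr)+\bigl(F_\omega\,p\cdot H_p-H_\omega\,p\cdot F_p\bigr)=0.
\end{equation}

The first term is odd in $p$ and the second is even. At a balanced point \eqref{eq:bracket} holds for both $p$ and $-p$, so the second term vanishes. Put $\lambda_i=\lambda(z_0,\tau_i)$ and $\omega=w(z_0)$. By \eqref{eq:H}, the second term equals
\[
4\omega\bigl(\lambda_1(1-\lambda_0\omega^2)-\lambda_0(1-\lambda_1\omega^2)\bigr)=4\omega(\lambda_1-\lambda_0).
\]
This proves the claim. Hence $|q(\Phi_t(x))|=e^t|q(x)|$ as long as the trajectory exists.

By \eqref{eq:flow}, the quasihyperbolic speed $|q|/\delta$ of the trajectory is constant. In bounded time it therefore stays in a compact subset of $X$, and $|\nabla u|=2/|q|$ stays bounded away from zero along it. So it stays in a compact subset of $G$ and exists for all time. For $t>0$ we have $\delta(\Phi_t(x))=e^t\delta(x)$ and
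\[
(e^t-1)\delta(x)\leq d(x,\Phi_t(x))\leq(e^t-1)|q(x)|,
\]
which is incompatible with \eqref{eq:sublinear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Suppose that $G\neq\varnothing$. As $n=2$, the set $P(z)$ lies in $\R$, and by \eqref{eq:H} all its elements have the same modulus. So every point of $G\cap\Sigma$ is balanced. By Lemma~\ref{lem:bal} and \eqref{eq:sublinear}, $G\cap\Sigma=\varnothing$. Lemma~\ref{lem:forward} now gives a boundary segment $\gamma$ defined on $(0,\infty)$. For $t\geq1$ we have $\delta(\gamma(t))=t$ and $d(\gamma(1),\gamma(t))=t-1$, contrary to \eqref{eq:sublinear}. Hence $G=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
The hypothesis makes $\delta$ bounded, so there are no balanced points. Since $u$ is not constant, Sard's theorem gives a nonempty level set of $u$ contained in $G$. By the compactness hypothesis, $\delta$ attains its maximum over this level set at some point, with adapted coordinates $(z_0,\tau_0)$.

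Then $w$ has a local maximum at $z_0$. By Lemma~\ref{lem:dist}(3), $\min_{p\in P(z_0)}p\cdot\eta\leq0$ for every $\eta\in\R^{n-1}$. Thus $0$ lies in the convex hull of $P(z_0)$. By \eqref{eq:H}, all elements of $P(z_0)$ have the same $a^{ij}$-norm. If there were at most two of them, we would have $P(z_0)=\{p,-p\}$ for some $p$, possibly zero, and the point would be balanced. So there are at least three, and $\{z_0\}\times I$ is the required arc.
\end{proof}

\section{Classification of the isometries}\label{sec:class}

We first verify Example~\ref{ex:inv} and give a criterion for $f$ to come from an inversion.

\begin{lemma}\label{lem:inv}
\leavevmode
\begin{enumerate}
\item The map $J$ of Example~\ref{ex:inv} is an involution with $J^*g=e^{2v}g$. It is a quasihyperbolic isometry and is not a homothety.
\item If $G\neq\varnothing$ and $\mathcal L_qg=2g$ on $G$, then $G=X$ and $f=S\circ J$. Here $S$ is a homothety, and $J$ is the inversion defined by the flow of $q$ and by $v=u$.
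\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $dv(q)=-2$ we see that $v$ is not constant, that $v\circ J=-v$, and that $J\circ J=\mathrm{id}$. For $\eta\in T_xX$,
\[
dJ(\eta)=d\Phi_{v(x)}\Bigl(\eta-2\frac{\langle\eta,q\rangle}{|q|^2}\,q\Bigr).
\]
This is a reflection followed by a similarity of ratio $e^{v(x)}$. Since also $\delta\circ J=e^v\delta$, Lemma~\ref{lem:conf} applies.

(2) The local flow of $q$ maps geodesics to geodesics, so $q$ is a Jacobi field along every geodesic in $G$. If $G\ne X$, some geodesic starting in $G$ reaches a first point of $\partial G$ in finite time. The Jacobi equation keeps $q$ bounded up to that time, whereas $|q|=2/|\nabla u|\to\infty$. Hence $G=X$.

We have $q(|q|^2)=2|q|^2$, so each trajectory has constant quasihyperbolic speed and the flow is complete. Moreover $du=-2\langle q,\cdot\rangle/|q|^2$, so $J$ is defined. Finally, $S=f\circ J$ satisfies $S^*g'=J^*(e^{2u}g)=g$.
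\end{proof}

\begin{lemma}\label{lem:2d}
Let $n=2$.
\begin{enumerate}
\item The function $\delta$ is smooth on $G\cap\{\Delta u\neq0\}$.
\item If $\Delta u\equiv0$, then $\mathcal L_qg=2g$ on $G$.
\item If $X$ and $X'$ are real-analytic and $\Delta u\not\equiv0$, then $\Sigma=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
In adapted coordinates put $a=a_{11}$ and $\mu=a\lambda$. Equation \eqref{eq:H} reads $p^2+\mu w^2=a$. Differentiating it in $\tau$, and computing the Laplacian of $u=-2\tau$ from \eqref{eq:coord}, we get
\begin{equation}\label{eq:2d}
\mu_\tau w^2=a_\tau,\qquad\Delta u=-e^{-2\tau}\mu_\tau/a.
\end{equation}
This proves (1). If $\Delta u\equiv0$, then $\mu_\tau=a_\tau=0$. So $a$ and $\lambda$ do not depend on $\tau$, which is (2).

In (3), the map $f$ is analytic, as one sees in analytic isothermal coordinates. Thus $u$ is analytic, and the adapted coordinates may be chosen analytic. Since $\Delta u$ vanishes on no open set, there is $\tau_0$ with $\mu_\tau(\cdot,\tau_0)\not\equiv0$. By \eqref{eq:2d}, off a discrete set the continuous function $w^2$ is a quotient of two analytic functions of one variable. Hence $w$ is analytic and $G\cap\Sigma=\varnothing$.

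The set $G$ is dense. Given $x\in X$, choose $x_j\in G$ with $x_j\to x$ and $\nabla\delta(x_j)\to\nu\in N(x)$. By Lemma~\ref{lem:forward}, the boundary segments through the $x_j$ are infinite. In the limit, $\delta(\exp_x(s\nu))=\delta(x)+s$ for $|s|<\delta(x)$. So $x$ is an interior point of a boundary segment, and $x\notin\Sigma$.
\end{proof}

\begin{lemma}\label{lem:const}
Let $X$ and $X'$ be surfaces of constant curvatures $K$ and $K'$. If $G\neq\varnothing$, then $K=K'=0$.
\end{lemma}

\begin{proof}
Suppose that $(K,K')\neq(0,0)$. Since $\Delta u=K-K'e^{2u}$, the function $\Delta u$ vanishes on at most one level set of $u$. By Lemma~\ref{lem:2d}(1), $\delta$ is smooth on a nonempty connected open set $U\subset G$. On $U$ put
\[
h=\delta^{-2}g,\quad V=u/2,\quad W=\log\delta+u/2,\quad
m_\pm=K'e^{2(W+V)}\pm Ke^{2(W-V)}.
\]
As functions of $(W,V)$, these satisfy $\partial_Vm_\pm=2m_\mp$ and $\partial_Wm_\pm=2m_\pm$.

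The functions $W-V=\log\delta$ and $W+V=\log(\delta'\circ f)$ have unit $h$-gradient. So $dW$ and $dV$ are $h$-orthogonal and $|dW|_h^2+|dV|_h^2=1$. The metrics $e^{2(W-V)}h$ and $e^{2(W+V)}h$ have curvatures $K$ and $K'$. Subtracting and adding the two curvature equations gives
\begin{equation}\label{eq:curv}
\Delta_hV=-\tfrac12m_-,\qquad K_h=\Delta_hW+\tfrac12m_+.
\end{equation}
We claim that for some fixed value of $W$, and all $V$ in an interval,
\begin{equation}\label{eq:claim}
2m_+=m_-^2.
\end{equation}
Both sides are Laurent polynomials in $\zeta=e^{2V}$. The coefficients of $\zeta^{2}$ and $\zeta^{-2}$ then give $K'=K=0$, a contradiction.

If $W$ is constant on $U$, then $|dV|_h=1$. The Riccati equation for the level curves of $V$ gives
\[
K_h=-\partial_V(\Delta_hV)-(\Delta_hV)^2=m_+-\tfrac14m_-^2.
\]
Comparing with \eqref{eq:curv} proves \eqref{eq:claim}.

Otherwise $(W,V)$ are coordinates on a small rectangle, and there
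\[
h=\frac{dW^2}{Y}+\frac{dV^2}{1-Y},\qquad0<Y<1.
\]
With $L=\log Y$, the formulas for orthogonal coordinates give
\begin{gather*}
\Delta_hV=-\frac{L_V}2,\qquad\Delta_hW=\frac{YL_W}{2(1-Y)},\\
K_h=\frac{(1-Y)L_{VV}}2-\frac{L_V^2}4-\frac{Y^2L_{WW}}{2(1-Y)}-\frac{3Y^2L_W^2}{4(1-Y)^2}.
\end{gather*}
The first equation in \eqref{eq:curv} says that $L_V=m_-$. Hence $L=\frac12m_++\beta(W)$ for a smooth function $\beta$. The second equation becomes
\begin{equation}\label{eq:poly}
(2m_+-m_-^2-4m_+Y)(1-Y)^2=2Y(1-Y)L_W+2Y^2(1-Y)L_{WW}+3Y^2L_W^2.
\end{equation}

Fix $W$. Then $m_\pm$, $L_W=m_++\beta'$ and $L_{WW}=2m_++\beta''$ are Laurent polynomials in $\zeta$, and $m_+$ is not constant. So $Y=e^\beta e^{m_+/2}$ has an essential singularity at $\zeta=0$ or $\zeta=\infty$, and is transcendental over $\mathbb C(\zeta)$. Therefore \eqref{eq:poly} holds identically as a polynomial in $Y$. Its constant term is \eqref{eq:claim}.
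\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assume that $f$ is not a homothety, so $G\neq\varnothing$.

In case (2) we have $\Sigma\neq\varnothing$, so $\Delta u\equiv0$ by Lemma~\ref{lem:2d}(3). In case (1) with $n=2$, Lemma~\ref{lem:const} shows that both surfaces are flat, so again $\Delta u\equiv0$. In both situations Lemmas~\ref{lem:2d}(2) and~\ref{lem:inv}(2) finish the proof.

It remains to treat case (1) with $n\geq3$. Let the Einstein constants be $(n-1)K$ and $(n-1)K'$, and put $\varphi=e^{-u}$. We begin with Brinkmann's classical reduction \cite{Bri25}. By \cite[Theorem~1.159]{Bes87},
\[
\Ric_{\varphi^{-2}g}=\Ric_g+(n-2)\frac{\Hess\varphi}{\varphi}
+\Bigl(\frac{\Delta\varphi}\varphi-(n-1)\frac{|\nabla\varphi|^2}{\varphi^2}\Bigr)g.
\]
Hence $\Hess\varphi=\beta g$ for a function $\beta$, and $K'=K\varphi^2+2\beta\varphi-|\nabla\varphi|^2$. The identity $\operatorname{div}\Hess\varphi=d\Delta\varphi+\Ric(\nabla\varphi,\cdot)$ gives $d\beta=-K\,d\varphi$. So for a constant $b$,
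\begin{equation}\label{eq:brink}
\Hess\varphi=(b-K\varphi)g,\qquad|\nabla\varphi|^2=2b\varphi-K\varphi^2-K'.
\end{equation}

Let $\gamma$ be a boundary segment ending in $G$, and put $\phi(t)=\varphi(\gamma(t))$. By \eqref{eq:brink} and \eqref{eq:id},
\[
\phi''=b-K\phi,\qquad2\phi\phi'=t\,(2b\phi-K\phi^2-K').
\]
If $K\neq0$, the first equation extends $\phi$ to an entire function with the nonzero complex period $2\pi/\sqrt K$. The second equation holds for all complex $t$. Shifting $t$ by the period gives $2b\phi-K\phi^2-K'\equiv0$. Thus $\nabla\varphi=0$ along $\gamma$, a contradiction. So $K=0$, and the same argument for $f^{-1}$ gives $K'=0$.

Now \eqref{eq:brink} gives $b>0$ and $q=\nabla\varphi/b$. So $\nabla q$ is the identity and Lemma~\ref{lem:inv}(2) applies. The function $r=|q|=(2\varphi/b)^{1/2}$ satisfies $|\nabla r|=1$ and $q=r\nabla r$. The complete flow of $q$ identifies $X$ with the cone over $\{r=1\}$. Since $e^u=c/r^2$ for a constant $c$, we get $J(r,y)=(c/r,y)$.
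\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
If one of the two domains has nonzero curvature, the isometry is a homothety by Theorem~\ref{thm:class}(1). A homothety of ratio $c$ divides sectional curvatures by $c^2$. So the two ambient spaces agree and $c=1$. A Riemannian isometry between connected open subsets of $\mathbb S^n$ or $\mathbb H^n$ extends to the whole space.
\end{proof}

\section{Non-uniqueness in higher dimensions}\label{sec:non}

We need a way to recognize the distance to the boundary.

\begin{lemma}\label{lem:recog}
Let $\Omega$ be a relatively compact domain, with nonempty boundary, in a smooth ambient space, and let $g$ be a smooth metric near $\overline\Omega$. Let $\rho$ be Lipschitz on $\overline\Omega$, positive in $\Omega$ and zero on $\partial\Omega$. Suppose that at each $x\in\Omega$ there is a smooth $\psi\geq\rho$ near $x$ with $\psi(x)=\rho(x)$ and $|d\psi(x)|_g=1$. Then $\rho=\delta_{(\Omega,g)}$.
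\end{lemma}

\begin{proof}
Wherever $\rho$ is differentiable, $d\rho=d\psi$. So $\rho$ is $1$-Lipschitz for the length metric $d$ of $(\Omega,g)$, and $\rho\leq\delta$.

Suppose that $\rho(x)<\delta(x)$. Choose $\kappa<1$ and $r<\delta(x)$ with $\rho(x)<\kappa r$. On the compact ball of radius $r$ about $x$, the function $\rho+\kappa\,d(x,\cdot)$ has its minimum at an interior point. But from that point it decreases at rate at least $1-\kappa$ in the direction $-\nabla\psi$, a contradiction.
\end{proof}

Let $D\subset\R^2$ be a bounded convex domain and let $w=\dist(\cdot,\partial D)$. For $x\in D$, let $E(x)$ be the set of unit vectors pointing from $x$ to its nearest boundary points. Suppose that $C$ is a smooth field of symmetric matrices on $\R^2$ with
\begin{equation}\label{eq:C}
C(x)e\cdot e=w(x)^2\qquad(x\in D,\ e\in E(x)).
\end{equation}
Let $y$ range over $\R^{n-2}$ or a circle, and let $v(y)$ be smooth with $|\nabla v|^2\|C\|<1$ on $\overline D$. Define metrics $\hat g_v$ and $g_v$ by
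\begin{equation}\label{eq:gv}
|\xi|^2_{\hat g_v}=|\xi_x|^2-|\nabla v(y)|^2\,C(x)\xi_x\cdot\xi_x+|\xi_y|^2,
\qquad g_v=e^{2v}\hat g_v.
\end{equation}

For $x_0\in D$ and $e\in E(x_0)$, the affine function $\ell(x)=w(x_0)-(x-x_0)\cdot e$ is at least $w$ on $D$, with equality at $x_0$. By \eqref{eq:C}, at every point $(x_0,y)$,
\begin{equation}\label{eq:eik}
|d(e^v\ell)|^2_{g_v}=|d\ell+\ell\,dv|^2_{\hat g_v}=1-|\nabla v|^2w^2+w^2|\nabla v|^2=1.
\end{equation}
So $e^vw$ satisfies the touching condition of Lemma~\ref{lem:recog}. The metric $(e^vw)^{-2}g_v=w^{-2}\hat g_v$ depends on $v$ only through $|\nabla v|$.

\begin{proof}[Verification of Example~\ref{ex:prism}]
We have $\frac13(4e_j\otimes e_j-I)e_k\cdot e_k=1$ if $j=k$, and $0$ otherwise. So $C$ satisfies \eqref{eq:C} on $T$. The metric in the example is $g_v$ with $v=\varepsilon\cos y$. By \eqref{eq:eik} and Lemma~\ref{lem:recog}, its boundary distance is $e^vw$. The shift $y\mapsto y+\pi$ preserves $w^{-2}\hat g_v$, and it pulls $g_v$ back to $e^{-4v}g_v$.
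\end{proof}

For Theorem~\ref{thm:non} we need a cross-section with smooth boundary. Put $e_\theta=(\cos\theta,\sin\theta)$ and
\[
\ell(x,\theta)=9+\cos3\theta-x\cdot e_\theta,\qquad
D=\{x:\ell(x,\theta)>0\text{ for all }\theta\}.
\]
The support function $s(\theta)=9+\cos3\theta$ satisfies $s+s''>0$, so $D$ is convex with smooth boundary. On $\overline D$ we have $w(x)=\min_\theta\ell(x,\theta)<9$. The set $E(x)$ consists of the vectors $e_\theta$ for which $\theta$ is a minimizer.

\begin{lemma}\label{lem:C}
For this domain there is a smooth field $C$ satisfying \eqref{eq:C}.
\end{lemma}

\begin{proof}
Condition \eqref{eq:C} is preserved by convex combinations. By a partition of unity, it suffices to construct $C$ near a given point $x_0\in\overline D$.

The nonnegative trigonometric polynomial $\ell(x_0,\cdot)-w(x_0)$ has degree three. Let $\theta_j$ be its zeros and $2m_j$ their orders, so that $\sum m_j\leq3$. It has no harmonic of order two. Hence, if $\sum m_j=3$, Vieta's formula gives $\sum m_je^{i\theta_j}=0$, which forces three distinct zeros. In all cases the numbers $\mu_j=2m_j-1$ satisfy
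\[
\sum\mu_j\leq3.
\]
Moreover, the $\theta_j$ are distinct modulo $\pi$, because $\ell(x_0,\theta)+\ell(x_0,\theta+\pi)=18>2w(x_0)$.

The function $\partial_\theta\ell(x_0,\cdot)$ vanishes to order exactly $\mu_j$ at $\theta_j$. By the Weierstrass division theorem, every real-analytic $F(x,\theta)$ can be written uniquely near $(x_0,\theta_j)$ as
\[
F=Q\,\partial_\theta\ell+\sum_{i<\mu_j}r_{ji}[F](x)\,(\theta-\theta_j)^i,
\]
with $Q$ and $r_{ji}[F]$ analytic. The number $r_{ji}[F](x_0)$ is the $i$th Taylor coefficient of $F(x_0,\cdot)$ at $\theta_j$.

Let $(F_1,F_2,F_3)=(1,\cos2\theta,\sin2\theta)$ and consider the linear system
\begin{equation}\label{eq:system}
\sum_{k=1}^3c_k(x)\,r_{ji}[F_k](x)=r_{ji}[\ell^2](x)\qquad\text{for all }j\text{ and }i<\mu_j.
\end{equation}
A nontrivial combination of the $F_k$ has at most two zeros modulo $\pi$, counted with multiplicity. So Hermite interpolation with at most three conditions is always solvable in their span. Thus \eqref{eq:system} has full row rank at $x_0$, and it has an analytic solution near $x_0$.

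Define $C(x)$ by $C(x)e_\theta\cdot e_\theta=\sum c_k(x)F_k(\theta)$. For $x$ near $x_0$, every minimizer $\theta$ of $\ell(x,\cdot)$ is near some $\theta_j$ and satisfies $\partial_\theta\ell(x,\theta)=0$. By \eqref{eq:system}, $C(x)e_\theta\cdot e_\theta=\ell(x,\theta)^2=w(x)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Choose a bounded convex domain $\Omega\subset\R^2\times\R^{n-2}$ with smooth boundary such that
\[
D\times\{|y|\leq20\}\subset\Omega\subset D\times\R^{n-2}.
\]
For instance, take $\Omega=\{\chi_1(x)+\chi_2(y)<0\}$. Here $\chi_1$ is a smooth convex defining function of $D$, and $\chi_2\geq0$ is smooth, convex, proper and zero for $|y|\leq20$. Let $\rho_0$ be the Euclidean distance to $\partial\Omega$. Then $\rho_0(x,y)\leq w(x)$, with equality for $|y|<2$.

Let $v$ be smooth, with small gradient and compact support in $\{|y|<1\}$. Define $g_v$ by \eqref{eq:gv}, with $C$ from Lemma~\ref{lem:C}. We apply Lemma~\ref{lem:recog} to $e^v\rho_0$. Where $|y|<2$, use \eqref{eq:eik}. Where $|y|>1$, the metric is Euclidean, and we take for $\psi$ the distance to a nearest supporting hyperplane. It follows that
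\begin{equation}\label{eq:final}
\delta_{(\Omega,g_v)}=e^v\rho_0,\qquad
\delta_{(\Omega,g_v)}^{-2}\,g_v=\rho_0^{-2}\,\hat g_v.
\end{equation}

Choose nonzero smooth functions $\beta_0,\beta_1,\ldots\geq0$ with pairwise disjoint supports in $\{|y|<1/2\}$. For $\sigma\in\{-1,1\}^{\mathbb N}$ put
\[
v_\sigma=\beta_0+\sum_{j\geq1}\sigma_j\beta_j,\qquad g_\sigma=g_{v_\sigma}.
\]
We take the $\beta_j$ successively so small that all these series converge in $C^\infty$, all the $g_\sigma$ lie in the prescribed neighbourhood, and $\max\beta_j\leq\max\beta_0$. The function $|\nabla v_\sigma|^2=\sum_j|\nabla\beta_j|^2$ does not depend on $\sigma$. Hence neither does $\hat g=\hat g_{v_\sigma}$. By \eqref{eq:final}, all the manifolds $(\Omega,g_\sigma)$ have the same quasihyperbolic metric.

They also have the same inradius, namely $e^{\max\beta_0}\max w$. A homothety between two of them is therefore an isometry. Their volumes are
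\[
\int_\Omega e^{nv_\sigma}\,dV_{\hat g}=A_0+\sum_{j\geq1}\sigma_jA_j,
\qquad A_j=\int_\Omega\sinh(n\beta_j)\,dV_{\hat g}>0\quad(j\geq1),
\]
with $A_0$ independent of $\sigma$. For $j\geq1$, the number $A_j$ depends only on $\beta_j$ and tends to zero when $\beta_j$ is scaled down. So we may also require $A_{j+1}\leq A_j/3$ for $j\geq1$. Then the volumes are pairwise distinct, and the manifolds are pairwise non-homothetic.
\end{proof}

\begin{remark}
The metrics $g_\sigma$ are arbitrarily close to the Euclidean metric, but the theorem does not include that metric among them. We do not know whether a bounded Euclidean domain of dimension $n\geq3$ can admit a non-homothetic quasihyperbolic isometry onto a curved manifold. Theorems~\ref{thm:triple} and~\ref{thm:class} exclude this when the domain has no arc of triple points, and when the target is Einstein.
\end{remark}

\end{document}
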